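\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\FS}{\cat{S}}
\newcommand{\SG}{\cat{Span(Gpd)}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\tikzset{v/.style={out=90,in=-90}, sheet/.style={black!15}}
\newcommand{\dia}[1]{\;\vcenter{\hbox{\begin{tikzpicture}[scale=0.5]#1\end{tikzpicture}}}\;}
\newcommand{\straight}[2]{\draw[#1] (0,0)--(0,3); \draw[#2] (1,0)--(1,3);}
\newcommand{\twice}[2]{\draw[#1] (0,0) to[v] (1,1.5) to[v] (0,3);
  \draw[#2] (1,0) to[v] (0,1.5) to[v] (1,3);}
\newcommand{\capcup}{\draw[->] (0,3) to[out=-90,in=-90,looseness=3] (1,3);
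  \draw[->] (1,0) to[out=90,in=90,looseness=3] (0,0);}
\newcommand{\rect}{\draw[gray] (-0.7,0) rectangle (1.7,3);}

\begin{document}

\title{The Categorified Heisenberg Algebra:\\ A Proof by Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Morton and Vicary's theorem that Khovanov's Heisenberg category acts by spans on the groupoid of finite sets. Each diagram is sent to the groupoid of surfaces which it bounds. Isotopy invariance is then automatic, and the other relations all follow from one lemma, which says that the relevant surfaces have embedded components.
\end{abstract}

\section{Introduction}

\subsection{Overview}

The purpose of this paper is to give a simple proof of the main theorem of Morton and Vicary~\cite[Theorem~2.7]{mv}, which represents Khovanov's categorified Heisenberg algebra~\cite{khovanov} in the 2-category of spans of groupoids. In their model a state is a finite set of particles, and the two generating objects act by adding a particle and by removing one.

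The idea is to draw the particles. A sequence of additions and removals is a row of marks on a line, and the lifetime of each particle is an interval on that line. As the line sweeps through one of Khovanov's diagrams, the marks trace out the strands, and the intervals trace out a surface whose edges run along the strands. We take the groupoid of all such surfaces as the \emph{definition} of the value of the diagram.

Two facts then need proof. The first is that surfaces can be glued, so that this assignment is a functor. The second is that, if every cup and cap turns anticlockwise, a connected surface cannot overlap itself. It is then just a region of the page, and the relations can be read from the pictures.

\subsection{Khovanov's categorification}

A \emph{word} is a finite sequence of the symbols $\up = Q_+$ and $\dn = Q_-$. A \emph{diagram} $D \colon u \to v$ between words consists of finitely many oriented smooth arcs and closed curves, its \emph{strands}, immersed in a rectangle $R$ with only transverse double points. They meet $\partial R$ exactly in their endpoints, near which they are vertical, and they spell $u$ along the bottom and $v$ along the top. We draw diagrams generically, so that the only horizontal tangents are at finitely many cups and caps, away from the crossings. Diagrams are composed by stacking, and tensored by placing them side by side.

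As in~\cite{mv}, let $\cat{H'}$ be the monoidal category with zero object and biproducts generated by $\up$ and $\dn$, the four oriented cups and caps, and the four oriented crossings. Its relations are the four snake equations, which straighten a zigzag, together with the following:
\begin{gather}
\label{eq:comm}
\dia{\straight{<-}{->}} = \dia{\twice{<-}{->}} + \dia{\capcup}
\\[6pt]
\label{eq:twist}
\dia{\draw[->] (0,0)--(0,1) to[v] (-1,2) to[out=90,in=90,looseness=1.5] (-2,2)
  --(-2,1) to[out=-90,in=-90,looseness=1.5] (-1,1) to[v] (0,2)--(0,3);} = 0
\\[6pt]
\label{eq:double}
\dia{\twice{->}{->}} = \dia{\straight{->}{->}}
\qquad\quad
\dia{\twice{<-}{<-}} = \dia{\straight{<-}{<-}}
\qquad\quad
\dia{\twice{->}{<-}} = \dia{\straight{->}{<-}}
\\[6pt]
\label{eq:triple}
\dia{\draw[->] (0,0) to[v] (1,1.5) to[v] (0,3);
  \draw[->] (-1,0) to[v] (1,3); \draw[->] (1,0) to[v] (-1,3);}
=
\dia{\draw[->] (0,0) to[v] (-1,1.5) to[v] (0,3);
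  \draw[->] (-1,0) to[v] (1,3); \draw[->] (1,0) to[v] (-1,3);}
\qquad\qquad
\dia{\draw[->] (0.8,0) arc (0:360:0.8);} = \id
\end{gather}
Sums have non-negative integer coefficients, since spans cannot be subtracted. Khovanov also identifies diagrams related by a planar isotopy. This includes the snake equations, and it is this stronger requirement that we will verify.

\subsection{Groupoidification}

The spans for adding and removing a particle come from the groupoidification programme of Baez and Dolan~\cite{bd,bhw}. Morton and Vicary found the 2-morphisms between their composites, and their proof treats the relations family by family. It computes the isomorphism classes and automorphism groups of a weak pullback, checks five biproduct equations, proves that every span is biadjoint to its converse, constructs symmetric group actions, and gives a separate argument for~\eqref{eq:twist}. Some of these checks list only which histories are related, and as those authors point out, a span of spans carries symmetry data as well. Brundan~\cite{brundan} later shortened the presentation of the linear version of $\cat{H'}$, though relations of each of these families remain in it.

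We use none of these results. No relation below is checked by composing spans of spans, and the symmetry data need no separate treatment, since they are carried by the surfaces.

The ingredients have several precedents. That groupoids of fields on a manifold with corners give spans of spans, with gluing given by weak pullback, is a standard principle of topological field theory~\cite{fq,morton,haugseng}. Asking which immersed surfaces a plane curve bounds is a classical problem, studied by Blank~\cite{poenaru}. The closest work is that of Troost~\cite[Sections~2.3 and~4.2.1]{troost}, who views Khovanov's strands as defects at which a covering gains or loses a sheet. He reads the commutation relation intuitively in these terms, and describes covers with boundary along closed defect curves, taking the relations themselves from Khovanov's bimodules. The contribution here is to turn this picture into a proof, by means of the local model at a crossing in Definition~\ref{def:filling} and the embedding property of Lemma~\ref{lem:embed}.

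\section{Groupoidification by surfaces}

\subsection{Spans of groupoids}

We first recall the weak 2-category $\SG$ in which the theorem is stated~\cite[Section~2.5]{mv}. Its objects are groupoids, and its morphisms are spans $\cat B \leftarrow \cat X \to \cat A$, read from right to left. They compose by weak pullback: an object of the composite is an object of each factor, together with an isomorphism between their images in the shared groupoid.

A 2-morphism from $\cat B \xleftarrow{G} \cat X \xrightarrow{F} \cat A$ to $\cat B \xleftarrow{J} \cat Y \xrightarrow{K} \cat A$ is represented by a span
\[
\cat X \xleftarrow{S} \cat Z \xrightarrow{T} \cat Y
\qquad\text{with natural isomorphisms}\qquad
\mu \colon GS \Rightarrow JT, \quad \nu \colon FS \Rightarrow KT.
\]
Two representatives are identified when there is an equivalence between their middle groupoids which respects $S$ and $T$, up to natural isomorphisms compatible with $\mu$ and $\nu$. Both compositions of 2-morphisms are weak pullbacks of the middle groupoids: vertically over the apex of the shared span, and horizontally over the shared object. In the horizontal case the gluing isomorphism is carried from the sources to the targets by $\nu$ of the left factor and $\mu$ of the right. The \emph{converse} of a 2-morphism exchanges $S$ with $T$ and inverts $\mu$ and $\nu$. Sums of 2-morphisms and biproducts of spans are disjoint unions, and both compositions distribute over them.

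There are also finiteness conditions, called tameness and cotameness. For a span, or a span of spans, they hold whenever the preimage of each isomorphism class under each leg is essentially finite. We will check this at the end.

\subsection{Histories}

Write $\FS$ for the groupoid of finite sets and bijections, which is an object of $\SG$. The creation and annihilation operators are the spans
\[
A^\dag = \big(\FS \xleftarrow{+1} \FS \xrightarrow{\id} \FS\big),
\qquad
A = \big(\FS \xleftarrow{\id} \FS \xrightarrow{+1} \FS\big).
\]
To describe their composites, mark the letters of a word $w$ along a horizontal segment. A \emph{history} of $w$ is a finite set of \emph{bars}, each assigned a closed subinterval, such that:
\begin{itemize}
\item the left end of each bar is a mark $\dn$ or the left end of the segment;
\item the right end of each bar is a mark $\up$ or the right end of the segment;
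\item every mark is an end of exactly one bar.
\end{itemize}
Read from right to left, a bar is the life of one particle. Histories, with the bijections of bars which preserve their intervals, form a groupoid $Z(w)$ that does not depend on the spacing of the marks. Taking the bars which reach each end of the segment makes it a span $\FS \leftarrow Z(w) \to \FS$.

The span $Z(\emptyset)$ is the identity. A history of a single letter is a finite set of full-length bars together with one further bar, and this identifies $Z(\up)$ with $A^\dag$ and $Z(\dn)$ with $A$. Cutting the segment gives a functor
\begin{equation}
\label{eq:cut}
Z(ww') \longrightarrow Z(w) \circ Z(w'),
\end{equation}
which records the two parts and the bijection between their severed ends. It commutes with the legs, and it is an equivalence because the ends can be rejoined. It therefore defines an invertible 2-morphism. The two ways of cutting a segment into three agree, and cutting off an unmarked piece changes nothing, so these 2-morphisms satisfy the associativity and unit axioms for a monoidal functor.

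\subsection{Fillings}

Let $D \colon u \to v$ be a diagram. Each point $p \in R$ has arbitrarily small \emph{standard neighbourhoods} $U$: up to homeomorphism, these are discs or half-discs which meet $D$ only in $k \le 2$ straight branches through $p$. Write $U_i \subset U$ for the $i$th branch together with the part of $U$ on its left, as seen when travelling along it.

\begin{definition}
\label{def:filling}
A \emph{filling} of $D$ is a space $\Sigma$ with a continuous map $\pi \colon \Sigma \to R$, such that each point of $R$ has a standard neighbourhood $U$ over which there is a homeomorphism
\begin{equation}
\label{eq:local}
\pi^{-1}(U) \;\cong\; (X \times U) \sqcup U_1 \sqcup \dots \sqcup U_k
\end{equation}
for some finite set $X$. Fillings and homeomorphisms over $R$ form a groupoid $Z(D)$.
\end{definition}

We call the copies of $U$ \emph{full sheets} and the $U_i$ \emph{half-sheets}. Thus $\Sigma$ is a compact surface which covers $R$, except that one sheet stops at each strand, and two different sheets stop at a crossing. The edges of the half-sheets fit together to lift each strand to $\Sigma$. This lift lies in a single component of $\Sigma$, and we say that the strand \emph{bounds} that component.

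By~\eqref{eq:local}, each component of the part of $\Sigma$ over a horizontal line is a point or a compact 1-manifold. It maps locally injectively to the line, and hence homeomorphically onto a point or a closed interval. We call these components bars as well. The bars over the bottom and top of $R$ form histories, so we have a span
\[
Z(u) \longleftarrow Z(D) \longrightarrow Z(v).
\]
Over each vertical side of $R$, a filling is a covering of an interval. Following its sheets upwards defines $\mu$ on the left and $\nu$ on the right. We write $Z(D)$ also for the resulting 2-morphism. Two properties follow directly from this construction.
\begin{itemize}
\item \textbf{Isotopy.} An isotopy from $D$ to $D'$ ends in a homeomorphism $h$ of $R$ preserving each side. Replacing $\pi$ by $h\pi$ is an isomorphism $Z(D) \to Z(D')$ which changes neither the histories nor $\mu$ and $\nu$. So isotopic diagrams give equal 2-morphisms.
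\item \textbf{Boundary.} The two legs, $\mu$ and $\nu$ depend only on the restriction $\Sigma|_{\partial R}$. So two groupoids of fillings give equal 2-morphisms if there is an equivalence between them which preserves $\Sigma|_{\partial R}$ up to natural isomorphism.
\end{itemize}

\subsection{Embedded components}

Imagine moving a horizontal line up through a filling. A bar is born at an anticlockwise cup, and dies at an anticlockwise cap. Only at a clockwise cup or cap can bars split or merge. In their absence, each component is swept out by a single bar. We now make this precise.

\begin{lemma}
\label{lem:embed}
Suppose that $D$ has no clockwise cups or caps, and let $P$ be a component of a filling of $D$. Then $\pi$ embeds $P$ in $R$. The strands bounding $P$ are simple and pairwise disjoint, they form its frontier in $R$, and $P$ lies on their left.
\end{lemma}

\begin{proof}
Call a closed horizontal strip of $R$ \emph{good} if each component of the part of $\Sigma$ over it has at most one bar at each height.

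A sufficiently thin strip about any given height is good. Indeed, we can divide it into a row of small rectangular cells whose vertical sides miss $D$, so that each cell contains nothing, one monotone branch, one crossing, one cup or one cap, and $\Sigma$ has the form~\eqref{eq:local} over each cell. Every sheet over a cell meets each horizontal line in a connected set or not at all, since the left side of an anticlockwise cup or cap is its inside. Every sheet also contains each vertical side of its cell entirely or not at all, and is joined along such a side to just one sheet of the neighbouring cell. A component over the strip is therefore a chain of sheets, one in each of several consecutive cells, and has at most one bar at each height.

A substrip of a good strip is good. The union of two adjacent good strips is also good, since each component over either one has at most one bar on the dividing line, and so is joined to at most one component over the other. By compactness, $R$ is good. As $\pi$ is injective on bars, it is injective on the compact space $P$, and is an embedding.

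All the sheets in~\eqref{eq:local} contain a point over $p$, so at most one of them lies in $P$. Hence $P \cap U$ is empty, or $U$, or a single $U_i$. This gives the remaining statements.
\end{proof}

A simple strand $s$ divides $R$ into two parts. Write $L_s$ for the closure of the part on its left. If every strand of $D$ is simple, then each finite set $X$ gives a \emph{split} filling
\[
\Sigma_X \;=\; (X \times R) \;\sqcup\; \bigsqcup_s L_s .
\]
Say that two simple strands \emph{face} each other if each is contained in the left side of the other. Strands which cross never do so.

\begin{corollary}
\label{cor:split}
Suppose that $D$ has no clockwise cups or caps, that its strands are simple, and that no two of them face each other. Then $X \mapsto \Sigma_X$ is an equivalence $\FS \to Z(D)$.
\end{corollary}

\begin{proof}
A component $P$ bounded by $s$ is connected and does not extend across $s$, so it is contained in $L_s$. Two strands bounding $P$ would therefore face each other. So the frontier of $P$ is empty or a single strand $s$, and $P$ is $R$ or $L_s$ accordingly. Each strand bounds exactly one component, so every filling is split. An isomorphism $\Sigma_X \to \Sigma_Y$ over $R$ must fix each $L_s$, and so amounts to a bijection $X \to Y$.
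\end{proof}

\subsection{Composing diagrams}

\begin{lemma}
\label{lem:glue}
With the equivalences~\eqref{eq:cut}, $Z$ is a monoidal functor from words and isotopy classes of diagrams to spans from $\FS$ to $\FS$ and their 2-morphisms.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:embed}, every component of a filling of an identity diagram is a vertical band. Such a filling is just the product of a history with an interval, so $Z$ preserves identities.

Now let $D$ be made by joining diagrams $D_1$ and $D_2$ along a side $\ell$. A filling of $D$ restricts to fillings of $D_1$ and $D_2$, with a homeomorphism between their parts over $\ell$. This restriction is an equivalence of groupoids. It is fully faithful because homeomorphisms on two closed pieces which agree on the overlap glue uniquely. It is essentially surjective because a homeomorphism over $\ell$ locally matches full sheets with full sheets and half-sheets with half-sheets, so that the glued space again has the form~\eqref{eq:local}.

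If $\ell$ is horizontal, a homeomorphism over $\ell$ is an isomorphism of histories. So $Z(D)$ is equivalent to the weak pullback defining the vertical composite. The legs agree, and so do $\mu$ and $\nu$, since a sheet can be followed up a side in two stages.

If $\ell$ is vertical, a homeomorphism over $\ell$ is a bijection between the fibres over its lower end. So $Z(D)$ is equivalent to the weak pullback defining the horizontal composite. The bijection at the upper end is found by following the sheets up $\ell$, as the definition of that composite requires. Hence the legs agree by way of~\eqref{eq:cut}, while $\mu$ and $\nu$ on the outer sides are unchanged. This is the naturality of~\eqref{eq:cut}, the only axiom that remained.
\end{proof}

\subsection{The relations}

\begin{lemma}
\label{lem:relations}
The relations \eqref{eq:comm}--\eqref{eq:triple} hold after applying $Z$.
\end{lemma}

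\begin{proof}
None of their diagrams has a clockwise cup or cap. The strand in~\eqref{eq:twist} is not simple, so by Lemma~\ref{lem:embed} it cannot bound a component. That diagram has no fillings, and its value is zero.

Apart from the identity on $\dn\up$, all the other diagrams satisfy the hypotheses of Corollary~\ref{cor:split}: in each of them, any two strands either cross, or one lies on the right of the other. So their fillings are the $\Sigma_X$. For an arc $s$, the set $L_s \cap \partial R$ runs anticlockwise from the final point of $s$ to its initial point, and for an anticlockwise circle it is empty. Hence $\Sigma_X|_{\partial R}$ depends only on $X$ and on how the strands pair up the endpoints. The two sides of each equation in~\eqref{eq:double} and~\eqref{eq:triple} have the same pairing, so these equations hold by the boundary property.

In the identity on $\dn\up$, the two strands do face each other. Either they bound different components, and the filling is split; or they bound the same component, which is the band $B$ between them, and the filling is $(X \times R) \sqcup B$. So the groupoid of fillings is equivalent to $\FS \sqcup \FS$. Omitting $X \times R$, we compare the two cases with the two terms on the right of~\eqref{eq:comm}:
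\begin{align*}
\dia{\fill[sheet] (-0.7,0) rectangle (1,3); \rect \draw[->] (1,0)--(1,3);}
\sqcup
\dia{\fill[sheet] (0,0) rectangle (1.7,3); \rect \draw[<-] (0,0)--(0,3);}
\quad&\longleftrightarrow\quad
\dia{\fill[sheet] (1,0) to[v] (0,1.5) to[v] (1,3)--(-0.7,3)--(-0.7,0)--cycle;
  \rect \draw[->] (1,0) to[v] (0,1.5) to[v] (1,3);}
\sqcup
\dia{\fill[sheet] (0,0) to[v] (1,1.5) to[v] (0,3)--(1.7,3)--(1.7,0)--cycle;
  \rect \draw[<-] (0,0) to[v] (1,1.5) to[v] (0,3);}
\\[6pt]
\dia{\fill[sheet] (0,0) rectangle (1,3); \rect \straight{<-}{->}}
\quad&\longleftrightarrow\quad
\dia{\fill[sheet] (0,3) to[out=-90,in=-90,looseness=3] (1,3)--cycle;
  \fill[sheet] (1,0) to[out=90,in=90,looseness=3] (0,0)--cycle; \rect \capcup}
\end{align*}
In each row the restrictions to $\partial R$ are the same, naturally in $X$. The boundary property now gives~\eqref{eq:comm}.
\end{proof}

\subsection{Combinatorial interpretation}

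It remains to see that we have constructed the same representation as Morton and Vicary. Their generating 2-morphisms are those in Table~\ref{table:generators}, together with the converses of the first three. Each has middle groupoid $\FS$. It sends a finite set $X$ to the two histories shown, in which the elements of $X$ are further particles that are left alone, and $\mu$ and $\nu$ match particles with the same name. In the last two rows this is the action of the transposition on the two extra particles.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
\bf Generator & \bf Name in \cite{mv} & \bf Source history & \bf Target history \\
\hline
cup $\emptyset \to \dn\up$ & $i_{\id_\FS}$ & no change & add $x$, remove $x$ \\
cup $\emptyset \to \up\dn$ & $\eta$ & leave $x$ alone & remove $x$, add $x$ \\
crossing $\up\dn \to \dn\up$ & $i_{A^\dag \circ A}$ & remove $x$, add $y$ & add $y$, remove $x$ \\
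crossing $\up\up \to \up\up$ & $\hat\mu$ & add $x$, add $y$ & add $y$, add $x$ \\
crossing $\dn\dn \to \dn\dn$ & $\hat\mu$ & remove $x$, remove $y$ & remove $y$, remove $x$ \\
\hline
\end{tabular}
\caption{The combinatorial interpretation of the generators}
\label{table:generators}
\end{table}

\begin{lemma}
\label{lem:generators}
The functor $Z$ takes the cups, caps and crossings to these 2-morphisms.
\end{lemma}

\begin{proof}
For each generator $D$ in the table, $X \mapsto \Sigma_X$ is an equivalence $\FS \to Z(D)$. Corollary~\ref{cor:split} gives this directly, except for the clockwise cup in the second row. That diagram is a single arc, which an orientation-preserving homeomorphism of $R$, allowed to move the corners, carries to a vertical strand. Such a homeomorphism preserves fillings and split fillings, so the corollary covers this case too.

Name the strands $x$ and $y$, and give each bar of $L_s$ the name of $s$. The bottom and top of $\Sigma_X$ are then the histories in the table, and following a sheet up a side preserves its name.

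The other three generators arise from the first three by reflecting in a horizontal line and reversing all orientations. This preserves left sides and exchanges top with bottom, so it replaces $Z(D)$ by its converse.
\end{proof}

\subsection{Main theorem}

Write $\cat{\Omega_{H'}}$ for $\cat{H'}$ regarded as a 2-category with one object.

\begin{theorem}[Morton and Vicary]
There is a weak 2-functor
\[
\cat{\Omega_{H'}} \xrightarrow{\;C\;} \SG
\]
which takes the unique object to $\FS$, takes $Q_+$ and $Q_-$ to $A^\dag$ and $A$, takes the cups, caps and crossings to the 2-morphisms of Table~\ref{table:generators} and their converses, and preserves zero and biproducts. Moreover, isotopic diagrams have the same image.
\end{theorem}

\begin{proof}
Extend the monoidal functor $Z$ of Lemma~\ref{lem:glue} to sums of diagrams and direct sums of words, using disjoint unions. It is isotopy invariant, so it respects the snake equations, and it respects the other relations by Lemma~\ref{lem:relations}. It therefore defines a monoidal functor on $\cat{H'}$, which has the stated values by Lemma~\ref{lem:generators}.

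For the finiteness conditions, grade histories and fillings by the number $n$ of bars or sheets at the far right. The part of degree $n$ is essentially finite for each $Z(w)$, and hence for identity diagrams. The same holds for each generator, whose fillings are the $\Sigma_X$. This property passes to weak pullbacks and finite disjoint unions, and so to every morphism of $\cat{H'}$. Every leg preserves the degree or shifts it by a constant, on each of finitely many summands. The preimage of an isomorphism class is therefore essentially finite, and all our spans and spans of spans are tame and cotame.
\end{proof}

\end{document}
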